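\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newenvironment{exmp}{\begin{example}\rm}{\end{example}}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tg}{{\rm tag}}
\newcommand{\ptr}{{\rm ptr}}
\newcommand{\cost}{{\rm cost}}

\title{Worst-Case Convergence Rate of Markov Capacity for Input-Restricted Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

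\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
The capacity $C$ of a memoryless channel with a mixing finite-type input constraint is the limit of its $m$-th order Markov capacities $C^m$. We prove that the worst-case exponent of this convergence is exactly $1$. One always has $C-C^m=O((\log m)/m)$, and for every $\eta>0$ there is a fixed channel with $C-C^m=\Omega(m^{-1-\eta})$. The lower bound holds for all hidden Markov inputs with $2^m$ states, and on the same channel the standard upper approximations of capacity converge just as slowly. We also construct a channel with strictly positive transition probabilities for which $C-C^m\ge m^{-O(\log m)}$. Both examples are also unconstrained intersymbol interference channels with one symbol of memory.
\end{abstract}

\section{Channel Model}

This paper determines how quickly, in the worst case, Markov inputs of increasing order approach the capacity of an input-restricted memoryless channel. To come within $\delta$ of capacity, order $O(\delta^{-1}\log(1/\delta))$ is always enough. We show that for each $\eta>0$ there is a single channel on which order $\delta^{-1+\eta}$ is not enough for any small $\delta$.

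We use the channel model of Han and Marcus~\cite{hm}, at a fixed noise level. Let $\cX$ and $\cZ$ be finite alphabets. A {\em finite-type constraint} $\cS$ consists of the words over $\cX$ that avoid a given finite list of forbidden words, and $\cS_n$ is the set of its words of length $n$. It is {\em mixing} if there is a length beyond which any two of its words can be joined, within $\cS$, by a word of any prescribed length. We assume that $\cS$ is mixing and of order $1$, meaning that the forbidden words have length $2$. A constraint of higher order reduces to this case by passing to overlapping blocks, which changes Markov orders by an additive constant.

The channel is memoryless, with transition probabilities $p(z|x)$. An i.i.d.\ channel state, as allowed in~\cite{hm}, can be averaged out. An {\em input} is a stationary process $X$ all of whose words of positive probability lie in $\cS$, and $Z$ denotes the corresponding output. Logarithms are natural. The mutual information rate and its $n$-th approximation are
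$$
I(Z;X)=H(Z)-H(Z_0|X_0),\qquad I_n(Z;X)=H(Z_0|Z_{-n}^{-1})-H(Z_0|X_0),
$$
where $H(Z)$ is the entropy rate. Put
$$
C=\sup_X I(Z;X),\qquad C^m=\sup_{X \text{ Markov of order } m} I(Z;X),\qquad C_n=\sup_X I_n(Z;X).
$$
Thus $C$ is the capacity, $C^m$ is the {\em $m$-th order Markov capacity}, and $C^m\le C\le C_n$. Both $C^m$ and $C_n$ are values of finite-dimensional optimization problems.

We measure the memory of an input by
$$
\cE_T(X)=I(X_1^T;X_{T+1}^{2T}),\qquad \cE(X)=\sup_T \cE_T(X).
$$
The quantity $\cE_T(X)$ is nondecreasing in $T$, and $\cE(X)$ is known as the {\em excess entropy}. A Markov input of order $m$ has $\cE(X)\le m\log|\cX|$. A hidden Markov input with $s$ states has $\cE(X)\le\log s$, since its past and future are independent given the current state.

We will need the classical block bounds (compare~\cite{ga68}). Let $R_n$ be the maximum of $I(X_1^n;Z_1^n)$ over all distributions on $\cS_n$. Then
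\begin{equation}\label{block}
nC\le R_n\le nC+O(1).
\end{equation}
The first inequality holds because $H(Z_1^n)\ge nH(Z)$. For the second, fix a letter $x^*\in\cS_1$. By mixing, every $x\in\cS_n$ can be padded on each side by a fixed number of letters to give a word $\tilde x\in\cS$ that begins and ends with $x^*$. Fix also a word $\mathsf M$ with $x^*\mathsf Mx^*\in\cS$. Concatenate i.i.d.\ blocks $\mathsf M\tilde x$, of length $L$ say, and apply a uniformly random shift. Since revealing the shift changes any mutual information by at most $\log L$, the resulting input has rate at least $I(X_1^n;Z_1^n)/L$. Here $L=n+O(1)$, which gives (\ref{block}).

Markov approximation is the main tool for bounding $C$ from below. Chen and Siegel~\cite{cs08} proved that Markov capacities converge to capacity, for constrained and finite-state channels under mild assumptions. The algorithms of Kav\v{c}i\'{c}~\cite{ka01}, Vontobel et al.~\cite{vkal}, Han~\cite{han15} and Wu et al.~\cite{wham} optimize over Markov inputs of a given order. Han and Marcus~\cite{hm} showed that, for a given order and at high SNR, this optimization is effectively concave and the maximizers of $I_n$ converge exponentially in $n$. What these methods say about $C$ depends on the size of $C-C^m$, and much less is known about that. The gap is widely believed to be positive in general; see Han, Marcus and Wu~\cite{hmw}. Marcus, Petersen and Williams~\cite{mpw} gave a deterministic channel on which no Markov input is optimal, but they also showed that deterministic channels always have an optimal hidden Markov input. We know of no earlier result that rules out exponential convergence of $C^m$. In the other direction, the dual upper bounds with an $n$-th order Markov test distribution, used for instance by Thangaraj~\cite{th}, are all at least $C_n$, because cross entropy dominates entropy.

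In Section~\ref{construction}, we construct a channel whose capacity can be found exactly and whose nearly optimal inputs must have a very large memory. In Section~\ref{rate}, we deduce the main result, Theorem~\ref{main}. Every channel satisfies
$$
C-C^m=O\Big(\frac{\log m}{m}\Big),\qquad C_n-C=O\Big(\frac1n\Big),
$$
and for each $\eta>0$ some channel satisfies
$$
C-C^m=\Omega(m^{-1-\eta}),\qquad C_n-C=\Omega(n^{-1-\eta}).
$$
On that channel, a Markov or hidden Markov input within $\delta$ of capacity needs $\exp(\Omega(\delta^{-1/(1+\eta)}))$ states. By comparison, (\ref{block}) gives accuracy $\delta$ from a problem with $\exp(O(\delta^{-1}))$ variables. So in the worst case Markov approximation cannot improve on the exponent of the block method. In Section~\ref{positive}, we show that exponential convergence also fails for a channel with no zero transition probabilities.

\section{A Channel That Requires Long Memory}\label{construction}

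\subsection{Key ideas and lemmas}

An input word will be read as a log of accesses to a memory shaped like a $B$-ary tree. Each letter reports the entry found at a node and the entry written in its place. If the reports are truthful, the input carries $B^k$ random bits, one for each node of depth $k$, from the past into the future. We want every false report to reduce the information rate, although the channel sees only two consecutive letters. This is arranged in three steps.

First, each entry contains short tags of the entries at its children. Local checks then suffice, unless the input substitutes a different entry with the same tag. This is Merkle's tree~\cite{me}, used as in the memory checkers of Blum et al.~\cite{begkn}, and our tags are the usual polynomial fingerprints.

Second, tags have bounded length and the input has no computational limits, so such substitutions are easy to find. We make them visible statistically. The evaluation point of the fingerprint is split into two shares, one probed when the entry is written and the other when it is read. A substitution then correlates two distant output symbols. This use of independence in place of computational hardness is close in spirit to no-signaling proofs~\cite{krr}.

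Third, a small correlation ordinarily costs only a second-order amount of entropy, which is too little for the sharp exponent. We therefore make the optimal output slightly correlated already, by an amount that decays geometrically with depth. A substitution increases this correlation and so has a first-order cost.

Fix an integer $B\ge16$ and a prime $q\ge14B$, and put
$$
[B]=\{1,\dots,B\},\qquad K=16B,\qquad \cI=\{0,1\}\times\F^3,\qquad N=|\cI|=2q^3 .
$$
Implied constants in this section depend only on $B$ and $q$.

A {\em seed} is a tuple $(\sigma,\tau,\iota,\zeta)\in\F\times\F\times\cI\times\{\pm1\}$. A {\em tag} is a seed together with an element of $\F$; there are $4q^6\le q^7$ tags. A {\em record} consists of a bit in $\{\pm1\}$ and $B$ tags, called its {\em pointers}. There are at most $q^{7B+1}$ records, so we can assign to the records $r$ distinct polynomials $P_r$ over $\F$ of degree at most $7B$. Two of these polynomials agree at no more than $q/2$ points.

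An {\em entry} $e$ is a record $r$ together with a seed $(\sigma,\tau,\iota,\zeta)$. We write $\ptr_b(e)$, $b\in[B]$, for its pointers, and define
$$
\tg(e)=\big((\sigma,\tau,\iota,\zeta),\,P_r(\sigma+\tau)\big).
$$
We attach three vectors in $\mathbb{R}^{\cI}$ to $e$. The vector $\xi(e)$ equals $\zeta$ at $\iota$ and $0$ elsewhere. Let $\omega(e)\in\{0,1\}$ be the value different from the first coordinate of $\iota$. The vectors $a^{\pm}(e)$ vanish outside $\{\omega(e)\}\times\F^3$, and on that set
\begin{align*}
a^+(e)(\omega(e),s_1,s_2,s_3)&=\one[P_r(s_1)=s_2]\,\big(\one[s_3=\sigma]-1/q\big),\\
a^-(e)(\omega(e),s_1,s_2,s_3)&=\one[P_r(s_1)=s_2]\,\big(\one[s_3=s_1-\tau]-1/q\big).
\end{align*}
For $t\in[-1,1]$, put
$$
\phi^+(e,t)=a^+(e)+t\,\xi(e),\qquad \phi^-(e)=a^-(e)+\xi(e).
$$
Both vectors lie in $[-1,1]^{\cI}$.

A {\em sample} of a vector $\phi\in[-1,1]^{\cI}$ is a random element of $\cI\times\{\pm1\}$ that equals $(\iota,y)$ with probability $(1+y\phi(\iota)/2)/(2N)$. Define
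$$
\kappa\big((\iota,y),(\iota',y')\big)=\one[\iota=\iota']\,yy'.
$$
Independent samples $Y,Y'$ of $\phi,\phi'$ satisfy
\begin{equation}\label{moments}
\E\,\kappa(Y,Y')=\frac{\langle\phi,\phi'\rangle}{4N^2},\qquad \E\,\kappa(Y,Y')^2=\frac1N .
\end{equation}

\begin{lem}\label{gadget}
Let $t\in[-1,1]$.
\begin{enumerate}
\item For entries $e,e'$, put $\Delta=\langle\phi^+(e,t),\phi^-(e')\rangle-t$. If $e=e'$, then $\Delta=0$. If $e\ne e'$ and $\tg(e)=\tg(e')$, then $\Delta\ge1/2$. In all cases $\Delta\ge-3$.
\item Let $e$ have a fixed record and a uniformly random seed. Given $e$, let $Y^+,Y^-$ be independent samples of $\phi^+(e,t),\phi^-(e)$. Then $(Y^+,Y^-)$ has density $1+t\kappa/(4N)$ with respect to the uniform distribution. In particular, each of $Y^+,Y^-$ is uniform.
\end{enumerate}
\end{lem}

\begin{proof}
{\em Part 1:} Mark the components of $e'$ with primes. Suppose that $\omega(e)=\omega(e')$. Then $\langle a^+(e),\xi(e')\rangle=\langle\xi(e),a^-(e')\rangle=0$, and summing over $s_2$ and $s_3$ gives
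$$
\langle a^+(e),a^-(e')\rangle=\sum_{s\in\F}\one[P_r(s)=P_{r'}(s)]\,\big(\one[s=\sigma+\tau']-1/q\big).
$$
This sum is at least $-1$, so $\Delta\ge-3$. If the tags agree, then so do the seeds, and $\Delta$ equals the sum. The sum is $0$ if $r=r'$. If $r\ne r'$, it is at least $1-1/2$, because the polynomials agree at $\sigma+\tau$ and at no more than $q/2$ points in all.

If $\omega(e)\ne\omega(e')$, then the tags differ, and
$\Delta=\langle a^+(e),\xi(e')\rangle+t\langle\xi(e),a^-(e')\rangle-t\ge-3$.

{\em Part 2:} Given $\iota$, the vectors $a^+(e),a^-(e),\xi(e)$ are functions of $\sigma,\tau,\zeta$, respectively, so they are independent. Each has conditional mean zero. Hence $\E\phi^+=\E\phi^-=0$ and
$$
\E\,\phi^+(\iota_1)\phi^-(\iota_2)=t\,\E\,\xi(\iota_1)\xi(\iota_2)=t\,\one[\iota_1=\iota_2]/N .
$$
Now expand the density $\E\,(1+y_1\phi^+(\iota_1)/2)(1+y_2\phi^-(\iota_2)/2)$.
\end{proof}

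We now define the channel. Let $\cA$ be the set of tuples
$$
\alpha=(u,e^-,e^+,\rho,c,c',v),
$$
where $u\in\{0\}\cup[B]$, $e^-$ and $e^+$ are entries, $\rho$ is a tag, $c\in\{\pm1\}$, $c'\in\{0,\pm1\}$ and $v\in\mathbb{Z}_{16}$. The symbol $u=0$ means ``go to the root'', and $u=b\in[B]$ means ``go to child $b$''. The entry $e^-$ is read and $e^+$ is written. The tag $\rho$ is that of the root entry. The components $c,c'$ serve the third step above, and $v$ will let us impose costs.

Let $\cX=\cA^2$, and let $\cS$ consist of the words $x_1^n$ of the form $x_i=(\alpha_{i-1},\alpha_i)$. This is a mixing constraint of order $1$. We give the components of $\alpha_i$ the subscript $i$, write $d_i$ for the bit of $e_i^+$, and put
$$
t_i=\tfrac12(c_i-c_i'/K),\qquad \phi_i^+=\phi^+(e_i^+,t_i),\qquad \phi_i^-=\phi^-(e_i^-).
$$
Time $i$ is a {\em fault} if one of the following conditions on $x_i$ fails.
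\begin{enumerate}
\item[(R1)] If $u_i=0$, then $\tg(e_i^-)=\rho_{i-1}$ and $\tg(e_i^+)=\rho_i$.
\item[(R2)] If $u_i=b\ne0$, then $\tg(e_i^-)=\ptr_b(e_{i-1}^-)$, $\tg(e_i^+)=\ptr_b(e_{i-1}^+)$ and $\rho_i=\rho_{i-1}$.
\item[(R3)] $\ptr_b(e_{i-1}^+)=\ptr_b(e_{i-1}^-)$ for every $b\in[B]$ with $b\ne u_i$.
\item[(R4)] $c'_{i-1}=c_i\,\one[u_i\ne0]$.
\end{enumerate}
Faults are allowed, but they are penalized. Put
$$
\beta=\frac1{32N},\qquad\lambda=\frac{\beta}{4N^2},\qquad
\cost(x_i)=\lambda\Big(14\cdot\one[i\text{ is a fault}]-\tfrac12c_i\one[u_i=0]\Big).
$$
On input $x_i$, the channel outputs
$$
Z_i=(u_i,d_i,Y_i^+,Y_i^-,V_i).
$$
Here $Y_i^{\pm}$ is a sample of $\phi_i^{\pm}$, $V_i$ is $v_i$ plus a $\mathbb{Z}_{16}$-valued noise, and these three variables are independent given $x_i$. The law of the noise is the mixture of the point mass at $0$ and the uniform law for which
\begin{equation}\label{noise}
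H(Z_i|X_i=x_i)=h+\cost(x_i),\qquad h=2\log(2N)+\log2 .
\end{equation}
Such a mixture exists. Indeed, each sample has entropy between $\log N$ and $\log(2N)$, so the required noise entropy lies in $[\log2-15\lambda,\,3\log2+15\lambda]\subset(0,\log16)$. The noise law has full support and does not depend on $v_{i-1}$ or $v_i$.

Next we describe the memory accesses in a word $x_1^n\in\cS_n$. Define the {\em depth} $k_i$ by $k_0=0$, $k_i=0$ if $u_i=0$, and $k_i=k_{i-1}+1$ otherwise. An {\em address} is a word $w\in[B]^k$, $k\ge0$. Time $i$ {\em visits} $w$ if $i>k$ and $u_{i-k}^i=0w$; in that case $k_i=k$. Two occurrences of $0w$ cannot overlap. A {\em link} is a pair $(i,j)$, $i<j$, of consecutive visits to the same address. Its depth is $k_i$ and its {\em weight} is $K^{-k_i}$. The links are determined by $u_1^n$. A link $(i,j)$ is {\em broken} if $e_j^-\ne e_i^+$.

\begin{exmp}
For $u_1^8=01201012$, the addresses visited are $\emptyset,1,12,\emptyset,1,\emptyset,1,12$. The links are $(1,4)$ and $(4,6)$ at depth $0$, $(2,5)$ and $(5,7)$ at depth $1$, and $(3,8)$ at depth $2$.
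\end{exmp}

A time that starts no link either precedes the first $0$ in $u_1^n$ or is the last visit to its address. Therefore
\begin{equation}\label{unpaired}
\sum_{i\text{ starts no link}}K^{-k_i}\le\sum_{k\ge0}(1+B^k)K^{-k}\le3 .
\end{equation}
Let $\nu$ be the number of faults in $x_1^n$. If $i\ge2$ is not a fault, then (R4) gives $K^{-k_{i-1}-1}c'_{i-1}=\one[u_i\ne0]K^{-k_i}c_i$. So the weighted sum of the $t_i$ telescopes:
\begin{equation}\label{telescope}
\Big|\sum_{i=1}^nK^{-k_i}t_i-\frac12\sum_{i=1}^nc_i\one[u_i=0]\Big|\le\nu+1 .
\end{equation}
Through this identity, a reward paid at the root acts at every depth $k$ with strength $K^{-k}$, although the alphabet is finite.

The next lemma says that, unless there are faults, broken links increase the total weighted correlation. It holds for every individual word.

\begin{lem}\label{sound}
Let $x_1^n\in\cS_n$ and $0\le k\le\infty$. Let $W_k$ be the total weight of the broken links of depth at most $k$. Then
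$$
\sum_{\text{links }(i,j):\ k_i\le k}K^{-k_i}\big(\langle\phi_i^+,\phi_j^-\rangle-t_i\big)\ \ge\ \tfrac14W_k-12\nu .
$$
The same is true if every $t_i$ is replaced by $0$, including in the definition of $\phi_i^+$.
\end{lem}

\begin{proof}
Call a link $(i,j)$ {\em loose} if $\tg(e_i^+)\ne\tg(e_j^-)$, and let $W'$ be the total weight of the loose links of depth at most $k$. By part 1 of Lemma~\ref{gadget}, the left side is at least $W_k/2-4W'$. Since $B/K=1/16$, it is enough to prove
\begin{equation}\label{loose}
W'\le(B/K)W_k+3\nu .
\end{equation}

Let $(i,j)$ be a link of depth $0$. If $[i,j]$ contains no fault, then $\tg(e_i^+)=\rho_i=\dots=\rho_{j-1}=\tg(e_j^-)$. So if the link is loose, we may charge its weight to a fault in $[i,j]$. Each fault receives at most $2$ in this way.

Now let $(i,j)$ be a link at an address $wb$, with $b\in[B]$. Let $i-1=i_0<i_1<\dots<i_r=j-1$ be the visits to $w$ in $[i-1,j-1]$. For $0<s<r$ we have $u_{i_s+1}\ne b$. Suppose that none of the times $i_s+1$, $0\le s\le r$, is a fault, and that none of the links $(i_{s-1},i_s)$ is broken. Then (R2) and (R3) give
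$$
\tg(e_i^+)=\ptr_b(e_{i_0}^+)=\ptr_b(e_{i_1}^-)=\ptr_b(e_{i_1}^+)=\dots=\ptr_b(e_{i_r}^-)=\tg(e_j^-).
$$
So if $(i,j)$ is loose, we may charge its weight to one of these faults or broken links. A broken link at $w$ is charged at most once for each $b$, and so receives at most $B/K$ times its own weight. A fault determines $w$, as the address visited just before it, and is charged at most twice for each $b$. It therefore receives at most $2B/K\le1$ more. This proves (\ref{loose}).
\end{proof}

The following lemma describes the output when the memory is run truthfully.

\begin{lem}\label{honest}
Let $u_1^n$ be random with $u_1=0$, and let $\bar t_1,\dots,\bar t_n\in[0,1/4]$ be functions of $u_1^n$. Then $u_1^n$ can be completed to a random word in $\cS_n$ with no broken links, with $\nu\le1$ and with $\E[t_i|u_1^n]=\bar t_i$, such that, given $u_1^n$, the other components of $Z_1^n$ have density
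\begin{equation}\label{density}
\prod_{\text{links }(i,j)}\Big(1+\frac{\bar t_i}{4N}\,\kappa(Y_i^+,Y_j^-)\Big)
\end{equation}
with respect to the uniform distribution.
\end{lem}

\begin{proof}
Condition on $u_1^n$ and fix $\alpha_0$ arbitrarily. Choose all $d_i$ and $v_i$ independently and uniformly.

Generate the $c_i,c_i'$ backwards in time. Put $c_n'=0$ and $c_i'=c_{i+1}\one[u_{i+1}\ne0]$ for $i<n$. Given everything chosen so far, let $c_i\in\{\pm1\}$ have mean $c_i'/K+2\bar t_i$. Then $t_i$ has conditional mean $\bar t_i$ given $t_{i+1},\dots,t_n$, so
\begin{equation}\label{mult}
\E\prod_{i\in J}t_i=\prod_{i\in J}\bar t_i\qquad\text{for every }J\subseteq\{1,\dots,n\}.
\end{equation}

To generate the entries, we keep a current entry at each address of length at most $n$. We maintain the property that, for $|w|<n$, pointer $b$ of the entry at $w$ is the tag of the entry at $wb$. Each entry gets an independent uniform seed when it is created. Initially, create the entries in order of decreasing address length, fixing arbitrarily their bits and the pointers at length $n$.

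Now cut $u_1^n$ before each $0$, and process the pieces in order. Suppose that a piece occupies the times $i,\dots,i+k$. For each of these times $j$, let $e_j^-$ be the current entry at the address visited by $j$. Then create $e_j^+$ for $j=i+k,\dots,i$, in this order. Its bit is $d_j$. Its pointers are those of $e_j^-$, except that for $j<i+k$ pointer $u_{j+1}$ is $\tg(e_{j+1}^+)$. Replace each $e_j^-$ in the tree by $e_j^+$, and put $\rho_i=\dots=\rho_{i+k}=\tg(e_i^+)$. This preserves the pointer property. No link is broken, and (R1)--(R4) hold at all times other than $1$.

The $V_i$ are i.i.d.\ uniform and independent of the other output components. To find the law of the samples, condition also on all $d_i$ and $t_i$. Each created entry is sampled at most once as some $e_i^+$ and at most once as some $e_j^-$. Both happen exactly when $(i,j)$ is a link. Given the seeds, the density of the samples is thus a product with one factor for each created entry.

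Average over the seeds in reverse order of creation. The seed of the last entry occurs only in its own factor, and its record is fixed by the earlier choices. By part 2 of Lemma~\ref{gadget}, this factor averages to $1+t_i\kappa(Y_i^+,Y_j^-)/(4N)$ if the entry belongs to a link $(i,j)$, and to $1$ otherwise. The result does not depend on the record, and hence not on any earlier seed. The same argument therefore applies to the previous entry, and so on. We obtain (\ref{density}) with $t_i$ in place of $\bar t_i$. Expanding the product and using (\ref{mult}) finishes the proof.
\end{proof}

We can now write down the optimal output distribution. Put
$$
\theta_k=\tanh(\beta K^{-k}),\qquad g_k=\frac1N\log\cosh(\beta K^{-k}),\qquad G_k=g_0+\dots+g_k .
$$
Then $0\le g_k\le\beta K^{-k}$ and $1\le e^{G_k}\le2$. Define $\mu>0$ and $\psi_k$ by
$$
\sum_{k\ge0}B^k\mu^{k+1}e^{G_k}=1,\qquad \psi_k=\sum_{j\ge0}(B\mu)^je^{G_{k+j}-G_k}.
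$$
Comparison with geometric series gives $1/(B+2)\le\mu\le1/(B+1)$ and $1\le\psi_k\le2(B+1)$. Also $\mu e^{g_0}\psi_0=1$ and $\psi_k=1+B\mu e^{g_{k+1}}\psi_{k+1}$. These two identities show that
\begin{equation}\label{pi}
\pi(u_i|u_1^{i-1})=\mu\,e^{g_{k_i}}\,\psi_{k_i}/\psi_{k_{i-1}}
\end{equation}
defines a probability law $\pi$ for $u_1,u_2,\dots$. For every $i\ge0$ and $w\in[B]^k$, multiplying the factors (\ref{pi}) gives
\begin{equation}\label{visit}
\tfrac12(B+2)^{-k-2}\le\pi\big(u_{i+1}^{i+k+1}=0w\,\big|\,u_1^i\big)\le4(B+1)^{-k}.
\end{equation}
Let $Q_n$ be the law on $\cZ^n$ under which $u_1^n$ has law $\pi$ and, given $u_1^n$, the other components have density
$$
\prod_{\text{links }(i,j)}\big(1+\theta_{k_i}\kappa(Y_i^+,Y_j^-)\big)
$$
with respect to the uniform distribution. The factors are positive, have mean $1$ and involve disjoint sets of variables, so this is a probability density.

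\begin{pr}\label{exact}
The capacity of the channel is $C=\log(16/\mu)$. If $X$ is an input, $\delta=C-I(Z;X)$, and $P_n$ is the law of $Z_1^n$, then
\begin{equation}\label{stability}
D(P_n\|Q_n)+\frac{\lambda}{4}\,\E\,W_\infty(X_1^n)\le n\delta+O(1).
\end{equation}
\end{pr}

\subsection{Proof of Proposition~\ref{exact}}

The proof is by duality. We show that every input word produces an output law within divergence $nC+O(1)$ of $Q_n$, that truthful words attain this value, and that broken links reduce it.

\begin{proof}[Proof of Proposition~\ref{exact}]
Write $C^*=\log(16/\mu)$. For $x\in\cS_n$, let $D(x)$ be the relative entropy, with respect to $Q_n$, of the law of $Z_1^n$ given $x$. Any distribution on $\cS_n$, with output law $P_n$, satisfies
\begin{equation}\label{golden}
I(X_1^n;Z_1^n)=\E\,D(X_1^n)-D(P_n\|Q_n).
\end{equation}

We compute $D(x)$. Since $\kappa\in\{0,\pm1\}$,
$$
\log(1+\theta_k\kappa)=\beta K^{-k}\kappa-\kappa^2\log\cosh(\beta K^{-k}).
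$$
By (\ref{moments}), a link $(i,j)$ therefore contributes $g_{k_i}-\lambda K^{-k_i}\langle\phi_i^+,\phi_j^-\rangle$ to $\E[-\log Q_n(Z_1^n)|x]$. The uniform distribution on the components other than $u_1^n$ contributes $n\log(32(2N)^2)=n(h+\log16)$. By (\ref{pi}),
$$
-\log\pi(u_1^n)=n\log(1/\mu)-\sum_{i=1}^ng_{k_i}+O(1).
$$
By (\ref{unpaired}), the terms $g_{k_i}$ cancel up to $O(1)$. Subtracting the entropies (\ref{noise}) and using (\ref{unpaired}) again, we obtain
\begin{align*}
D(x)={}&nC^*-\lambda\sum_{\text{links }(i,j)}K^{-k_i}\big(\langle\phi_i^+,\phi_j^-\rangle-t_i\big)-14\lambda\nu\\
&-\lambda\Big(\sum_{i=1}^nK^{-k_i}t_i-\frac12\sum_{i=1}^nc_i\one[u_i=0]\Big)+O(1),
\end{align*}
uniformly in $n$ and $x$. Lemma~\ref{sound} and (\ref{telescope}) now give
\begin{equation}\label{pointwise}
D(x)\le nC^*-\tfrac14\lambda W_\infty(x)+O(1).
\end{equation}
If $x$ has no broken links and $\nu\le1$, then the sum over links vanishes by Lemma~\ref{gadget}, and $D(x)=nC^*+O(1)$.

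By (\ref{golden}) and (\ref{pointwise}), $R_n\le nC^*+O(1)$. For the converse, apply Lemma~\ref{honest} with
\begin{equation}\label{optimal}
u_1^n\sim\pi(\,\cdot\,|u_1=0),\qquad \bar t_i=4N\theta_{k_i}\le1/8 .
\end{equation}
The output law is $Q_n(\,\cdot\,|u_1=0)$, whose relative entropy with respect to $Q_n$ is $\log\psi_0$. So this distribution has $I(X_1^n;Z_1^n)=nC^*+O(1)$, and $C=C^*$ by (\ref{block}).

Finally, a stationary input has $I(X_1^n;Z_1^n)\ge n(C-\delta)$. Combining this with (\ref{golden}) and (\ref{pointwise}) gives (\ref{stability}).
\end{proof}

\subsection{Memory of nearly optimal inputs}\label{arrays}

Let $k\ge1$ and $T=(2B)^k$. To a window of times $(s,s+2T]$ we associate two random arrays $A,A'\in\{0,\pm1\}^{[B]^k}$. For $w\in[B]^k$:
\begin{itemize}
\item $A(w)$ is the bit of $e_i^+$ at the last visit $i\in(s+k,s+T]$ to $w$;
\item $A'(w)$ is the bit of $e_j^-$ at the first visit $j\in(s+T,s+2T]$ to $w$.
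\end{itemize}
In either case the value is $0$ if there is no such visit. If both visits exist, then $(i,j)$ is a link, and $A(w)=A'(w)$ unless it is broken. The array $A$ is a function of $X_{s+1}^{s+T}$, and $A'$ is a function of $X_{s+T-k+1}^{s+2T}$. Hence
\begin{equation}\label{cut}
I(A;A')\le I(X_{s+1}^{s+T};A')\le\cE_T(X)+k\log|\cX| .
\end{equation}

\begin{pr}\label{memory}
There is $k^*$ such that, for all $k\ge k^*$ and all inputs $X$,
$$
C-I(Z;X)\le\frac{\lambda}{1200}(32B)^{-k}\quad\Longrightarrow\quad\cE_{(2B)^k}(X)\ge\frac{B^k}{3}.
$$
\end{pr}

\begin{proof}
Below, $o(1)$ refers to $k\to\infty$ and is uniform in $X$. Put $\delta_k=\lambda(32B)^{-k}/1200$. Apply (\ref{stability}) with $n=2TL$, and divide $(0,n]$ into $L$ windows of length $2T$.

Let $D_\ell$ be the relative entropy of the pairs $(u_i,d_i)$ in the $\ell$-th window, conditional on all earlier pairs, with respect to the corresponding conditional law under $Q_n$. Let $F_\ell$ be the expected number of broken links of depth $k$ that end in this window. Data processing and the chain rule give
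$$
\sum_{\ell=1}^L\Big(D_\ell+\frac\lambda4K^{-k}F_\ell\Big)\le2TL\delta_k+O(1).
$$
For large $L$, some term is at most $3T\delta_k=\lambda16^{-k}/400$. We work in that window, where
\begin{equation}\label{window}
D_\ell=o(1),\qquad F_\ell\le B^k/100 .
\end{equation}

Suppose first that the pairs $(u_i,d_i)$ in the window were drawn from their conditional law under $Q_n$, given the earlier pairs. Each half of the window contains $\lfloor T/(k+1)\rfloor$ disjoint intervals of length $k+1$. By (\ref{visit}), the probability that some word $0w$, $w\in[B]^k$, fails to occur in one of the halves is at most
$$
2B^k\exp\Big(-\frac12\Big\lfloor\frac T{k+1}\Big\rfloor(B+2)^{-k-2}\Big)=o(1).
$$
When all these words occur, $A$ is conditionally uniform on $\{\pm1\}^{[B]^k}$, because the $d_i$ are i.i.d.\ uniform and independent of the $u_i$.

Return to the true law. By (\ref{window}) and Pinsker's inequality, all the words occur in both halves with probability $1-o(1)$, and the law of $A$ is within $o(1)$, in total variation, of the uniform law on $\{\pm1\}^{[B]^k}$. Since $A$ has at most $3^{B^k}$ values, it follows that $H(A)\ge(\log2-o(1))B^k$.

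The expected number of addresses at which $A$ and $A'$ differ is at most $F_\ell+o(B^k)$, which is at most $0.02B^k$ for large $k$. Fano's inequality, applied to each coordinate, and concavity of the binary entropy function $h_2$ give
$$
H(A|A')\le B^k\big(h_2(0.02)+0.02\log2\big)\le0.12B^k .
$$
Thus $I(A;A')\ge B^k/2$ for large $k$, and (\ref{cut}) completes the proof.
\end{proof}

\section{Convergence Rate of Markov Capacity}\label{rate}

We now prove the main result. Note that capacity is always attained by some input, since $I=\inf_nI_n$ is upper semicontinuous on the weakly compact set of inputs.

\begin{thm}\label{main}
\begin{enumerate}
\item For every mixing finite-type constraint and every memoryless channel with finite alphabets,
$$
C-C^m=O\Big(\frac{\log m}m\Big),\qquad C_n-C=O\Big(\frac1n\Big).
$$
\item For every $\eta>0$, there are a mixing constraint of order $1$, a memoryless channel with finite alphabets and a constant $\gamma>0$ such that every input satisfies
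$$
C-I(Z;X)\ge\gamma\,(1+\cE(X))^{-1-\eta},
$$
and such that $C-C^m\ge\gamma\,m^{-1-\eta}$ for all $m\ge1$. Every input that attains capacity has $\cE_T(X)\ge T^{1-\eta}$ for all large $T$.
\item For the same constraint and channel, $\gamma$ can be chosen so that also $C_n-C\ge\gamma\,n^{-1-\eta}$ for all $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em Part 1:} By stationarity, $H(Z_0|Z_{-n}^{-1})\le H(Z_{-n}^0)/(n+1)$. So $C_n\le R_{n+1}/(n+1)=C+O(1/n)$ by (\ref{block}).

For $C^m$, we choose the word $\mathsf M$ in the proof of (\ref{block}) so that it marks the beginning of each block. We may assume that $\cS_1$ has at least two letters, since otherwise $C=0$. By mixing, the number of words $\mathsf M$ of length $\ell$ with $x^*\mathsf Mx^*\in\cS$ then grows exponentially in $\ell$. For large $n$ we can therefore choose $\ell=O(\log n)$ and a family of exactly $L$ such words, where $L=\ell+n+O(1)\ge2\ell$ is the length of $\mathsf M\tilde x$.

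Call $\mathsf M$ {\em good} for $x\in\cS_n$ if it occurs in $\mathsf M\tilde x\mathsf M$ only as the prefix and as the suffix. Fix $x$ and $0<s<L$, and suppose that $\mathsf M$ occurs at positions $s+1,\dots,s+\ell$. If $s+\ell\le L$, this identifies each letter of $\mathsf M$ with a specified letter of $\tilde x$ or a specified later letter of $\mathsf M$. If $s+\ell>L$, it identifies each letter with a specified letter of $\tilde x$ or a specified earlier letter of $\mathsf M$. In both cases $x$ and $s$ determine $\mathsf M$. Hence at most $L-1$ words are not good for $x$, and we can assign to each $x$ a good word $\mathsf M(x)$ from the family.

Let $X_1^n$ attain $R_n$. Then
$$
nC\le I(X_1^n;Z_1^n)\le\log L+I\big(X_1^n;Z_1^n\,\big|\,\mathsf M(X_1^n)\big).
$$
So there is a word $\mathsf M$ such that the law of $X_1^n$ given $\mathsf M(X_1^n)=\mathsf M$ has mutual information at least $nC-\log L$. Concatenate i.i.d.\ blocks $\mathsf M\tilde x$ with $x$ drawn from this law, and shift at random. In this input, $\mathsf M$ occurs exactly at the beginnings of blocks. The last $2L$ letters therefore determine the position within the current block and the part of that block already sent. So the input is Markov of order $2L$, and
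$$
C^{2L}\ge\frac{nC-\log L}{L}=C-O\Big(\frac{\log n}n\Big).
$$
Taking $n=\lfloor m/3\rfloor$ proves part 1.

{\em Part 2:} Take the channel of Section~\ref{construction} with $B^\eta\ge32$, so that $(32B)^{-k}\ge(B^k)^{-1-\eta}$. If $\cE(X)<\infty$, let $k\ge k^*$ be least with $B^k>3\cE(X)$. Then $B^k=O(1+\cE(X))$, and Proposition~\ref{memory} gives $C-I(Z;X)>\lambda(32B)^{-k}/1200$. This proves the first inequality. The second follows from $\cE(X)\le m\log|\cX|$, after decreasing $\gamma$.

If $X$ attains capacity, then $\cE_{(2B)^k}(X)\ge B^k/3$ for all $k\ge k^*$. The last assertion follows because $\cE_T(X)$ is nondecreasing and $\log B/\log(2B)>1-\eta$.

{\em Part 3:} The quantity $I_n$ does not see the correlation across a link longer than $n$. We increase that correlation and collect the reward at the root.

Fix $n$, and let $k$ be least with $B^k\ge8n$. We consider blocks of length $L\to\infty$; in this part, $O(1)$ terms may depend on $n$. Let $P$ be the distribution on $\cS_L$ given by Lemma~\ref{honest} and (\ref{optimal}). Let $J$ be the set of times $i\le L$ that visit an address of length $k$ and start no link $(i,j)$ with $j-i\le n$. Let $P'$ be given by Lemma~\ref{honest} with the same law of $u_1^L$ and with
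$$
\bar t_i=4N\theta_{k_i}+\tfrac18\one[i\in J].
$$

By (\ref{visit}), a time $i>k+1$ visits an address of length $k$ with probability at least $\frac12B^k(B+2)^{-k-2}$. Given $u_1^i$, that address is visited again in $(i,i+n]$ with probability at most $4n(B+1)^{-k}\le1/2$, by (\ref{visit}) and the fact that occurrences of $0w$ do not overlap. Hence
$$
\E|J|\ge\frac{2^{-k}L}{4(B+2)^2}-O(1).
$$
By (\ref{telescope}), the expected total cost under either distribution is $-\lambda\,\E\sum_iK^{-k_i}\bar t_i+O(1)$. So (\ref{noise}) gives
$$
H_{P}(Z_1^L|X_1^L)-H_{P'}(Z_1^L|X_1^L)\ge L\gamma_k-O(1),\qquad\gamma_k=\frac{\lambda(32B)^{-k}}{32(B+2)^2}.
$$
Since $P$ has mutual information $LC+O(1)$, we obtain
$$
H_P(Z_1^L)-H_{P'}(Z_1^L|X_1^L)\ge L(C+\gamma_k)-O(1).
$$

The densities (\ref{density}) for $P$ and $P'$ differ only in factors with $j-i>n$. Such a factor becomes $1$ when either of its two samples is averaged out. Thus any $n+1$ consecutive outputs have the same law under $P$ and $P'$. Bounding $H_P(Z_1^L)$ by the chain rule, we get
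$$
\sum_{i=n+1}^L\Big(H_{P'}(Z_i|Z_{i-n}^{i-1})-H_{P'}(Z_i|X_i)\Big)\ge L(C+\gamma_k)-O(1).
$$
Now $I_n$ is a continuous concave function of the law of $X_{-n}^0$. Let $p_L$ be the average over $n<i\le L$ of the law of $X_{i-n}^i$ under $P'$. Then $I_n(p_L)\ge C+\gamma_k-o(1)$. Under any limit point of $(p_L)$, the first $n$ letters and the last $n$ letters have the same law. Such a limit point is a marginal of a stationary $n$-th order Markov input, so $C_n\ge C+\gamma_k$. Since $B^k\le8Bn$, this proves part 3.
\end{proof}

\begin{rem}\label{isi}
The constraint of Section~\ref{construction} only says that consecutive pairs overlap. In terms of the letters $\alpha_i$, the channel has no input constraint and has the form $p(z_i|\alpha_{i-1},\alpha_i)$. It is thus an indecomposable finite-state channel whose state is the previous input. If $(\alpha_i)$ is Markov of order $m\ge1$, then so is $(x_i)$. So the lower bound on $C-C^m$ holds for unconstrained intersymbol interference channels as well.
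\end{rem}

\section{Strictly Positive Channels}\label{positive}

The channel above transmits $(u_i,d_i)$ without noise. Positivity of the transition probabilities is a common hypothesis in results on exponential convergence for a fixed Markov order~\cite{hm,wham}. We show that it does not give exponential, or even stretched exponential, convergence in the order.

\begin{thm}\label{posthm}
There are a mixing constraint of order $1$, a memoryless channel with finite alphabets and $p(z|x)>0$ for all $x,z$, and a constant $\Gamma'$, such that every input satisfies
$$
C-I(Z;X)\ge\exp\big(-\Gamma'\log^2(2+\cE(X))\big).
$$
In particular, $C-C^m\ge m^{-O(\log m)}$, and no hidden Markov input attains capacity.
\end{thm}

Fix any $0<\eps<1$, put $M=(1+\eps)/(1-\eps)$, and take $B\ge\max\{16,4M^2\}$. We keep the constraint of Section~\ref{construction}, so Remark~\ref{isi} still applies, and change the channel in three ways.
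\begin{enumerate}
\item Every $t_i$ is replaced by $0$.
\item The cost in (\ref{noise}) is replaced by $\lambda\one[i\text{ is a fault}]$. Let $Z_i^\circ$ be the output after these two changes.
\item The output $Z_i$ is obtained from $Z_i^\circ$ by replacing $(u_i,d_i)$, independently with probability $\eps$, by a uniformly random pair.
\end{enumerate}
All transition probabilities are now positive, and $H(Z_i|X_i=x_i)=h'+\lambda\one[i\text{ is a fault}]$ for a constant $h'$. Run the construction of Lemma~\ref{honest} with $u_2^n$ uniform. Since $t_i=0$, its proof shows that $Z_2^n$ is uniform. By (\ref{block}), $C=\log|\cZ|-h'$. The gap $\delta=C-I(Z;X)$ of an input is therefore
$$
\delta=\big(\log|\cZ|-H(Z)\big)+\lambda P(1\text{ is a fault}).
$$
We work in the window $(0,2T]$, where $T=(2B)^k$. By the last display,
\begin{equation}\label{posgap}
D(P_{2T}\|\text{uniform})\le2T\delta,\qquad \E\,\nu\le2T\delta/\lambda .
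\end{equation}

We undo the extra noise as follows. Given a function $f$ on $\cZ^{2T}$, define $f^*$ by applying in each coordinate the operator $g\mapsto(g-\eps\bar g)/(1-\eps)$, where $\bar g$ is the average of $g$ over the pair $(u,d)$ in that coordinate. Write $\E_0$ for expectation under the uniform law on $\cZ^{2T}$. Then
$$
\E[f^*(Z)\,|\,X,Z^\circ]=f(Z^\circ),\qquad \E_0f^*=\E_0f .
$$
If $|f|\le1$ and $f$ depends on $s$ coordinates, then $|f^*|\le M^s$. In that case (\ref{posgap}) and Pinsker's inequality give
\begin{equation}\label{local}
|\E f(Z^\circ)-\E_0f|\le2M^s\sqrt{T\delta}.
\end{equation}

Whether $(i,j)$ is a link depends on all the coordinates between $i$ and $j$, so (\ref{local}) does not apply directly. We use truncated inclusion--exclusion, a standard device in the study of limited independence~\cite{eglnv}.

\begin{lem}\label{bonf}
For every positive integer $\Gamma_0$ there is $\Gamma$ such that the following holds whenever $k\ge1$ and $\delta\le e^{-\Gamma k^2}$. Let $w$ be an address of length at most $k$, let $J\subseteq(|w|,2T]$ be an interval, and let $\chi$ be the indicator that no time in $J$ visits $w$. If $|f|\le1$ and $f$ depends on at most $2k+2$ coordinates, then
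$$
|\E(f\chi)(Z^\circ)-\E_0f\chi|\le6e^{-\Gamma_0k}.
$$
\end{lem}

\begin{proof}
Put $p=(B+1)^{-|w|-1}$. Under the uniform law, let $a_j$ be the probability that none of the first $j$ times in $J$ visits $w$, with $a_j=1$ for $j\le0$. Occurrences of $0w$ do not overlap, so $a_j=a_{j-1}-p\,a_{j-|w|-1}\le(1-p)a_{j-1}$. Thus
\begin{equation}\label{miss}
\E_0\chi\le e^{-p|J|}.
\end{equation}

Suppose first that $p|J|\le\Gamma_0k$. Let $\Lambda$ be the number of visits to $w$ in $J$, and let $r=8\Gamma_0k$. The Bonferroni inequalities and the non-overlapping property give
$$
\Big|\chi-\sum_{j<r}(-1)^j\binom\Lambda j\Big|\le\binom\Lambda r,\qquad
\E_0\binom\Lambda r\le\frac{(p|J|)^r}{r!}\le\Big(\frac e8\Big)^r\le e^{-\Gamma_0k}.
$$
Each of the functions $f\sum_{j<r}(-1)^j\binom\Lambda j$ and $\binom\Lambda r$ is a sum of at most $(2T+1)^r$ terms. Every term is bounded by $1$ and depends on at most $(r+2)(k+1)$ coordinates. By (\ref{local}), the two expectations of either function differ by at most
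$$
2(2T+1)^rM^{(r+2)(k+1)}\sqrt{T\delta}=e^{O(\Gamma_0k^2)}\sqrt\delta .
$$
This is at most $e^{-\Gamma_0k}$ if $\Gamma$ is large. Adding the errors proves the lemma in this case, with $4$ in place of $6$.

If $p|J|>\Gamma_0k$, take a subinterval of length $\Gamma_0k/p$, with indicator $\chi'\ge\chi$. By (\ref{miss}) and the first case, $\E_0\chi'\le e^{-\Gamma_0k}$ and $\E\chi'(Z^\circ)\le5e^{-\Gamma_0k}$. The lemma follows since $|f\chi|\le\chi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{posthm}]
Choose $\Gamma_0$ so large that $K^kB^kT^3e^{-\Gamma_0k}\to0$ as $k\to\infty$, and take $\Gamma$ from Lemma~\ref{bonf}. We show that, for all large $k$,
\begin{equation}\label{goal}
\delta\le e^{-\Gamma k^2}\quad\Longrightarrow\quad\cE(X)\ge\frac{2^k}{9M^2}.
\end{equation}
The theorem follows by taking the least sufficiently large $k$ for which the conclusion fails. So assume that $\delta\le e^{-\Gamma k^2}$, and let $A,A'$ be the arrays of Section~\ref{arrays} for the window $(0,2T]$.

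We first show that
\begin{equation}\label{equal}
P(A\ne A')=o(1/T).
\end{equation}
For $|w|\le k$ and $i<j\le2T$, the function
$$
\one[(i,j)\text{ is a link at }w]\;\kappa(Y_i^+,Y_j^-)
$$
has the form treated in Lemma~\ref{bonf}, and has mean zero under $\E_0$. There are $O(B^kT^2)$ such functions. By (\ref{moments}),
$$
\E\sum_{\text{links }(i,j):\ k_i\le k}K^{-k_i}\langle\phi_i^+,\phi_j^-\rangle=O\big(B^kT^2e^{-\Gamma_0k}\big).
$$
By Lemma~\ref{sound} and (\ref{posgap}), the probability that some link of depth $k$ is broken is at most
$$
K^k\,\E W_k=O\big(K^kB^kT^2e^{-\Gamma_0k}+K^kT\delta\big)=o(1/T).
$$
By Lemma~\ref{bonf} and (\ref{miss}), the probability that $A$ or $A'$ has a zero coordinate is at most
$$
2B^k\Big(6e^{-\Gamma_0k}+\exp\big(-(T-k)(B+1)^{-k-1}\big)\Big)=o(1/T).
$$
This proves (\ref{equal}).

Next we show that $A'$ is correlated with the past outputs. For $\mathsf a\in\{0,\pm1\}^{[B]^k}$, define functions on $\cZ^{2T}$ by
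$$
f_{\mathsf a,i}=d_i\sum_{w\in[B]^k}\mathsf a(w)\,\one[i\text{ visits }w],\qquad S_{\mathsf a}=\sum_{i=k+1}^Tf_{\mathsf a,i}.
$$
Then $|f_{\mathsf a,i}|\le1$ and $|S_{\mathsf a}|\le T$. The array $A$ is a function of $Z^\circ$, and
$$
S_A=\sum_{w\in[B]^k}\ \sum_{k<i\le j\le T}d_id_j\,\one[i\text{ and }j\text{ visit }w]\;\one[\text{no time in }(j,T]\text{ visits }w].
$$
Under $\E_0$, only the terms with $i=j$ contribute, and by (\ref{miss}) their total is $(1-o(1))B^k$. Lemma~\ref{bonf} applies to each of the at most $B^kT^2$ terms, so $\E S_A(Z^\circ)=(1-o(1))B^k$. Since $A'$ is a function of $X$, (\ref{equal}) gives, for large $k$,
\begin{equation}\label{signal}
\E\,S^*_{A'}(Z)=\E\,S_{A'}(Z^\circ)\ge B^k/2 .
\end{equation}

Finally, we turn this correlation into mutual information. For fixed $\mathsf a$, the function $f^*_{\mathsf a,i}$ depends only on the coordinates $i-k,\dots,i$, is bounded by $M^{k+1}$, and changes sign with $d_i$. Under the uniform law these functions are therefore martingale differences, and Hoeffding's lemma gives
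$$
\E_0\exp(sS^*_{\mathsf a})\le\exp\big(s^2TM^{2k+2}/2\big)\qquad(s\in\mathbb{R}).
$$
Let $D'$ be the relative entropy of the law of $(Z_1^T,A')$ with respect to the product of the uniform law on $\cZ^T$ and the law of $A'$. The variational formula for relative entropy gives
$$
D'\ge s\,\E\,S^*_{A'}(Z)-s^2TM^{2k+2}/2 .
$$
Optimizing over $s$ and using (\ref{signal}) and $B\ge4M^2$, we get
$$
D'\ge\frac{B^{2k}}{8TM^{2k+2}}\ge\frac{2^k}{8M^2}.
$$
On the other hand, $Z_1^T$ and $A'$ are independent given $X_1^T$. So (\ref{cut}) and (\ref{posgap}) give
$$
D'=I(Z_1^T;A')+D(P_T\|\text{uniform})\le\cE(X)+k\log|\cX|+2T\delta .
$$
The last two displays prove (\ref{goal}).
\end{proof}

\begin{rem}
Our alphabets are large, and those of Theorem~\ref{main} depend on $\eta$. The constructions use the fact that different input laws can have the same output law, which allows the contents of the memory to stay hidden from the receiver. They do not determine the convergence rate for channels of full row rank, such as the binary symmetric channel with a run-length constraint. We also do not know whether the bound in Theorem~\ref{posthm} can be improved to a power of $m$.
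\end{rem}

\end{document}
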